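# The Daugavet equation beyond weakly compact operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an operator $U$ put $\beta(U)=\sup(\|R\|-\|R-U\|)$, where $R$ runs through the operators of rank at most $1$. On a space with the Daugavet property, every operator with $\beta(T)=\|T\|$ satisfies $\|\mathrm{Id}+T\|=1+\|T\|$. This condition is strictly weaker than weak compactness and than the known conditions of slicely countable determination. Our main result is that it cannot be weakened further: if $\beta(U)<\|U\|$, then an isometric copy of $U$ violates the equation on some space with the Daugavet property. We also determine the largest operator ideal for which the equation follows from the rank-$1$ case. As an application, we answer a question of Kadets, Shvidkoy, Sirotkin and Werner. On a space with the Daugavet property, a pointwise unconditionally convergent series of rank-$1$ operators can have a sum $T$ with $\|T\|=2$ and $\|\mathrm{Id}+T\|=1$.

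## 1. Introduction

Let $X$ be a closed subspace of a Banach space $Y$, and let $J\colon X\to Y$ be the inclusion. The pair $(X,Y)$ has the *Daugavet property* if
$$\|J+T\|=1+\|T\| \tag{1.1}$$
for all $T\colon X\to Y$ of rank $1$. We then speak of a Daugavet pair, or of a Daugavet space if $X=Y$. Kadets, Shvidkoy, Sirotkin and Werner [8, Th. 2.3] proved that (1.1) extends automatically to weakly compact operators and to strong Radon–Nikodým operators. Shvidkoy [14] added the operators not fixing a copy of $\ell_1$. Avilés, Kadets, Martín, Merí and Shepelska [1] unified these results by means of slicely countably determined (SCD) sets. Langemets, Lõo, Martín and Rueda Zoca [11, Sect. 6] then showed that it is enough for $T(B_X)$ to have SCD points of almost maximal norm.

Each of these theorems derives (1.1), in all Daugavet spaces at once, from a property of the image of the unit ball. The purpose of this paper is to find the weakest such property. (On a particular space more operators may satisfy (1.1), for instance the narrow operators of [9], whose definition involves the geometry of that space.)

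In Section 2 we attach a number $\beta(U)\le\|U\|$ to each operator $U$ and observe that $\|J+T\|\ge1+\beta(U)$ for every isometric copy $T$ of $U$ in a Daugavet pair. The hypotheses just listed imply $\beta(U)=\|U\|$, but not conversely.

Section 3 contains the main result, which is the converse. Every operator $U$ has a copy $T$ in a Daugavet pair with
$$\|J+T\|=\max\{1,\ 1+\beta(U),\ \|U\|-1\},$$
and there is a similar formula for $X=Y$. Thus $\beta(U)=\|U\|$ is necessary and sufficient for all copies of $U$ to satisfy (1.1). No separability is assumed.

Section 4 concerns sums $T$ of pointwise unconditionally convergent series whose terms lie in a linear space of operators satisfying (1.1). By [8, Lemma 2.6] one has $\|J+T\|\ge1$, and it is left open there whether $T$ satisfies (1.1). Positive results for $C(K)$ and $L_1$ appear in [2] and [5]. We show that the bound $1$ is sharp, even for $X=Y$ and terms of rank $1$.

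In Section 5 we identify the largest operator ideal that can replace the weakly compact operators in [8, Th. 2.3]. This yields a converse to the results of [1]: a separable space $E$ is SCD if and only if (1.1) holds for every operator on a Daugavet space that factors through $E$.

All spaces are real and non-zero. A *slice* of a bounded convex set $K$ is a non-empty set $\{x\in K:\varphi(x)>\alpha\}$, where $\varphi$ is a continuous linear functional. A point $y\in K$ is an *SCD point* if there are slices $S_n$ of $K$ such that $y\in\overline{\mathrm{co}}\{x_n:n\in\mathbb N\}$ whenever $x_n\in S_n$. The set $K$ is *SCD* if one sequence of slices works for all $y\in K$. A separable space is SCD if all its bounded convex subsets are.

We use three known facts.

- $(X,Y)$ is a Daugavet pair if and only if $\sup_{x\in S}\|y+x\|=\|y\|+1$ for every $y\in Y$ and every slice $S$ of $B_X$ [8, Lemma 2.2].
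- A weakly compact convex set is the closed convex hull of its denting points, that is, of the points lying in slices of arbitrarily small diameter.
- *Bourgain's lemma:* a non-empty relatively weakly open subset of a bounded convex set in a locally convex space contains a convex combination of slices (see [1, Sect. 2]). This applies in particular to weak\* slices of a dual ball.

## 2. A sufficient condition

For an operator $U\colon F\to E$ define
$$\beta(U)=\sup\{\|R\|-\|R-U\| : R\colon F\to E,\ \operatorname{rank}R\le1\}.$$
Clearly $|\beta(U)|\le\|U\|$ and $\beta(tU)=|t|\beta(U)$. The operators with $\beta(U)=-\|U\|\ne0$ are the Daugavet centres of [3]. We are interested in the opposite extreme.

**Lemma 2.1.** *For $b\in\mathbb R$ the following assertions are equivalent:*

(i) $\beta(U)\le b$.

(ii) *$\sup_{x\in S}\|y-Ux\|\ge\|y\|-b$ for every $y\in E$ and every slice $S$ of $B_F$.*

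(iii) *$\inf\{f(Ux):x\in D,\ f\in W\}\le b$ for every convex combination $D$ of slices of $B_F$ and every non-empty relatively weak\* open set $W\subset B_{E^*}$.*

*Proof.* (iii) ⇒ (ii): Take $W=\{f\in B_{E^*}:f(y)>\|y\|-\varepsilon\}$.

(ii) ⇒ (i): Let $Rx=\varphi(x)y$ with $\|\varphi\|=1$. Applying (ii) to the slice $\{\varphi>1-\eta\}$ gives $\|R-U\|\ge\|y\|-b-\eta\|y\|$. Let $\eta\to0$.

(i) ⇒ (iii): Fix $\varepsilon>0$. We first prove:

(∗) For every slice $S$ of $B_F$ and every $W$ as in (iii), there are $f\in W$ and a slice $S'\subset S$ with $f(Ux)<b+\varepsilon$ for all $x\in S'$.

Suppose first that $W$ is a weak\* slice. After shrinking we may assume that $S=\{\varphi>1-\eta\}$ and $W=\{f:f(y)>1-\eta\}$, where $\|\varphi\|=\|y\|=1$ and $0<\eta<1$. For $t>0$, apply (i) to $Rx=t\varphi(x)y$. We obtain $f\in B_{E^*}$ such that
$$S'=\{x\in B_F: t\varphi(x)f(y)-f(Ux)>t-b-\varepsilon\}$$
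is non-empty, and by symmetry we may take $f(y)\ge0$. For $x\in S'$ we have $f(Ux)<b+\varepsilon$ and
$$\varphi(x)f(y)>1-(b+\varepsilon+\|U\|)/t.$$
For large $t$ this forces $S'\subset S$ and $f\in W$.

A general $W$ contains a convex combination $\sum\mu_iW_i$ of weak\* slices. Apply the case just treated to $W_1,W_2,\dots$ in turn, shrinking the slice each time, and put $f=\sum\mu_if_i$. This proves (∗).

Now let $D=\sum_{k=1}^n\lambda_kS_k$ and $W^0=W$. By (∗) we can successively choose $x_k\in S_k$ so that the relatively open set $W^k=\{f\in W^{k-1}:f(Ux_k)<b+\varepsilon\}$ is non-empty. For $x=\sum\lambda_kx_k$ and $f\in W^n$ we get $f(Ux)<b+\varepsilon$. □

By (ii), $\beta(U)$ is the supremum of $\|y\|-r$ over all balls, with centre $y$ and radius $r$, that contain the image of a slice. These balls are allowed to be large.

Recall that $q\colon X\to F$ is a *metric surjection* if it maps the open unit ball onto the open unit ball. We call $T\colon X\to Y$ a *copy* of $U\colon F\to E$ if $T=jUq$, where $q$ is a metric surjection and $j\colon E\to Y$ is a linear isometric embedding. Every operator is a copy of itself. All copies of $U$ have the same norm and, up to isometry, the same image of the open unit ball.

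**Proposition 2.2.** *If $(X,Y)$ is a Daugavet pair and $T\colon X\to Y$ is a copy of $U$, then $\|J+T\|\ge1+\beta(U)$. In particular, (1.1) holds if $\beta(U)=\|U\|$.*

*Proof.* If $R$ has rank at most $1$, then
$$\|J+T\|\ge\|J+jRq\|-\|j(R-U)q\|=1+\|R\|-\|R-U\|.\qquad\square$$

To compare this with earlier results we use a category argument in the spirit of [1].

**Proposition 2.3.** *Let $y\in E$, and suppose there are slices $S_n$ of $B_F$ such that $y\in\overline{\mathrm{co}}\{Ux_n:n\in\mathbb N\}$ whenever $x_n\in S_n$. Then $\beta(U)\ge\|y\|$.*

*Proof.* Assume $\beta(U)<b<\|y\|$. By Lemma 2.1(iii), the sets
$$\{f\in B_{E^*}: f(Ux)<b\text{ for some }x\in S_n\}$$
are open and dense in the compact space $(B_{E^*},w^*)$. By Baire's theorem their intersection contains some $f$ with $f(y)>b$. This $f$ separates $y$ from a sequence $(Ux_n)$ with $x_n\in S_n$, a contradiction. □

Slices of $\overline{U(B_F)}$ pull back to slices of $B_F$. Hence $\beta(U)\ge\|y\|$ for every SCD point $y$ of this set, in particular for every denting point. So Proposition 2.2 covers weakly compact operators, strong Radon–Nikodým operators, SCD operators and the operators considered in [11]. Operators not fixing $\ell_1$ are covered as well; see Section 5.

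*Example.* Let $E$ be $L_1[0,1]$ with the equivalent norm $\max\{\|h\|_1,\,2|\int h|\}$, and let $U\colon L_1\to E$ be the identity. Then $\|U\|=2$. For $Rh=3(\int h)\mathbf 1$ we have $\|R\|=6$ and $\|R-U\|\le4$, so $\beta(U)=\|U\|$. Yet $U$ is an isomorphism, and $U(B_{L_1})$ has no SCD points, since the unit ball of a Daugavet space has none [11, Sect. 2].

## 3. The converse

We shall build Daugavet spaces by repeatedly adjoining finitely many vectors with a prescribed mean. Inductive constructions of this general kind are well known; see [10] and [4]. Here $T$ must be extended at each step without increasing $\|J+T\|$ and without enlarging the image of the open unit ball. This will be possible because the next lemma provides averages that are concentrated with respect to all functionals simultaneously.

**Lemma 3.1.** *Suppose $A\subset B_F$ meets every convex combination of slices of $B_F$. Then for every $c\in B_F$ and $\delta>0$ there are $a_1,\dots,a_m\in A$ such that*
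$$\frac1m\sum_{i=1}^m|\varphi(a_i-c)|\le\delta\|\varphi\|\qquad\forall\varphi\in F^*.$$

*Proof.* Let $K=(B_{F^*},w^*)$ and define $g_a\in C(K)$ by $g_a(\varphi)=|\varphi(a-c)|$. It suffices to show that $\mathrm{co}\{g_a:a\in A\}$ meets the open convex set $\{g:\max g<\delta\}$. Indeed, the coefficients can then be made rational, and hence equal by repeating points.

If the two sets are disjoint, they are separated by a non-zero measure, which is necessarily positive. Thus there is a probability measure $\nu$ on $K$ with $\int g_a\,d\nu\ge\delta$ for all $a\in A$.

Define $V\colon F\to L_2(\nu)$ by $(Vx)(\varphi)=\varphi(x)$. The set $\overline{V(B_F)}$ is weakly compact, so some convex combination $\sum\lambda_kh_k$ of its denting points lies at distance less than $\delta/2$ from $Vc$. Choose slices $S_k$ of $B_F$ with $\|Vx-h_k\|<\delta/2$ for $x\in S_k$. For $a\in A\cap\sum\lambda_kS_k$ we get
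$$\int g_a\,d\nu\le\|Va-Vc\|_2<\delta,$$
a contradiction. □

**Lemma 3.2.** *Let $U\colon F\to Y$ and $b\ge\max\{\beta(U),0\}$. Let $c\in F$ with $\|c\|<1$, $y\in Y$ and $\delta>0$. Then there are $m\ge1/\delta$, $c_1,\dots,c_m\in B_F$ and $f_1,\dots,f_m\in B_{Y^*}$ such that*
$$\frac1m\sum_ic_i=c,\qquad \frac1m\sum_i|\varphi(c_i-c)|\le\delta\|\varphi\|\quad\forall\varphi\in F^*, \tag{3.1}$$
$$f_i(y)\ge\|y\|-\delta,\qquad |f_i(Uc_i)|\le b+\delta\quad(i=1,\dots,m). \tag{3.2}$$

*Proof.* Pick $r$ and $\eta>0$ with $\|c\|<r\le1-\eta$ and $(2+\|U\|)\eta\le\delta$. Put
$$W=\{f\in B_{Y^*}:f(y)>\|y\|-\delta\},$$
$$A=\{a\in B_F:|f(Ua)|<b+\eta\text{ for some }f\in W\}.$$
Let $D$ be a convex combination of slices. By connectedness, the numbers $f(Ua)$ with $a\in D$, $f\in W$ form an interval. By Lemma 2.1(iii), applied to $D$ and to $-D$, its infimum is at most $b$ and its supremum is at least $-b$. Since $b\ge0$, the set $A$ meets $D$.

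Apply Lemma 3.1 to $c/r$ and $\eta$. Repeating the points, we may assume $m\ge1/\delta$. Their mean $\bar a$ satisfies $\|\bar a-c/r\|\le\eta$. Put $c_i=c+r(a_i-\bar a)$, and let $f_i\in W$ witness that $a_i\in A$. Then $\|c_i-ra_i\|\le\eta$, which gives $c_i\in B_F$ and (3.2). The $c_i$ have mean $c$, and the second average in (3.1) is at most $2\eta\|\varphi\|$. □

Now fix $U\colon F\to E$ with $\rho:=\|U\|>0$. Put $b=\max\{\beta(U),0\}$ and fix $M\ge1+b$. A *system* $(X,Y,q)$ consists of a Banach space $Y$ containing $E$ isometrically, a closed subspace $X\subset Y$ and a metric surjection $q\colon X\to F$ such that, with $T=Uq$:

(S1) $\|x+Tx\|\le M\|x\|$ for all $x\in X$.

(S2) $\beta(U\colon F\to Y)\le b$.

The system is of *pair type* if $\|x+e\|\ge\|x\|$ for all $x\in X$, $e\in E$. It is of *type $\lambda$*, where $\lambda\in\mathbb R$, if $X=Y$ and $qU=\lambda\,\mathrm{Id}_F$. A system $(X',Y',q')$ *extends* $(X,Y,q)$ if $Y\subset Y'$ isometrically, $X\subset X'$ and $q'|_X=q$.

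**Lemma 3.3.** *Let $(X,Y,q)$ be a system of one of these types. Let $x\in X$ with $\|x\|<1$, $y\in Y$ and $\varepsilon>0$. Then there are an extension $(X',Y',q')$ of the same type, with $\dim Y'/Y<\infty$, and $u_1,\dots,u_m\in B_{X'}$ such that*
$$\frac1m\sum_iu_i=x,\qquad\|y+u_i\|\ge\|y\|+1-\varepsilon\quad(i=1,\dots,m).$$

*Proof. Step 1: a norm on the plane.* For pair type, let $k$ range over $\{0,1\}$, and put $s_0=0$, $s_1=1$. For type $\lambda$, let $k$ range over all integers $k\ge0$, and put $s_0=0$, $s_{k+1}=1+(1+\lambda)s_k$.

In the latter case $T^2=\lambda T$, so $(\mathrm{Id}+T)^k=\mathrm{Id}+s_kT$. Moreover, $q(\mathrm{Id}+T)=(1+\lambda)q$ implies $|1+\lambda|\le M$, whence $|s_k|\le1+M+\dots+M^{k-1}$. Since $b\le M-1$, we have in both cases
$$\|z+s_kTz\|\le M^k\|z\|\quad(z\in X),\qquad 1+b|s_k|\le M^k. \tag{3.3}$$

Define
$$N(\alpha,\tau)=\sup_kM^{-k}|\alpha+s_k\tau|.$$
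From (3.3) and $\|T\|=\rho$ we get $|s_k|\rho\le2M^k$. So $N$ is a norm on $\mathbb R^2$, and $\kappa:=N(0,1)\le2/\rho$. Further, $|\alpha|=N(\alpha,0)\le N(\alpha,\tau)$, and (3.3) gives
$$N(1,\tau)\le1\quad(|\tau|\le b),\qquad N(f(z),f(Tz))\le\|z\|\quad(f\in B_{Y^*},\ z\in X). \tag{3.4}$$
As $\|T\|=\rho$, the last inequality and compactness yield some $\alpha_*$ with $N(\alpha_*,\rho)\le1$. Therefore
$$N(\alpha_*\tau/\rho,\tau)\le1\qquad(|\tau|\le\rho). \tag{3.5}$$

*Step 2: the new space.* Put $\theta=(1-\|x\|)/2$ and choose $\delta>0$ with
$$\delta+\frac{2\delta}\theta\le\frac\theta4,\qquad\frac{\|y\|+1-\delta}{1+\kappa\delta}\ge\|y\|+1-\varepsilon.$$
By (S2), Lemma 3.2 applies to $c=qx$ and provides $c_i$ and $f_i$.

Let $Y'$ be the vector space generated by $Y$ and new vectors $u_1,\dots,u_m$, subject to the single relation $\frac1m\sum u_i=x$. Let $X'$ be the span of $X$ and the $u_i$. Extend $q$ to $X'$ by $q'u_i=c_i$, which is consistent by (3.1), and put $T'=Uq'$.

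Give $Y'$ the Minkowski functional of the absolutely convex hull of $B_Y$ and the vectors
$$w_{ik}=M^{-k}(u_i+s_kUc_i).$$
These vectors form a bounded subset of $Y'\cong Y\oplus\mathbb R^{m-1}$, and $w_{i0}=u_i$. So we obtain a complete norm, equivalent to the product norm.

A functional $g\in(Y')^*$ is given by $f=g|_Y\in Y^*$ and numbers $\alpha_i=g(u_i)$ with $\frac1m\sum\alpha_i=f(x)$. Its norm is
$$\|g\|=\max\bigl\{\|f\|,\ \max_iN(\alpha_i,f(Uc_i))\bigr\}. \tag{3.6}$$

*Step 3: extending functionals.* We claim that if $f\in B_{Y^*}$, $l\le m$ and $N(\alpha,f(Uc_l))\le1$, then $f$ has an extension $g\in B_{(Y')^*}$ with $g(u_l)=\alpha$.

Write $\tau_i=f(Uc_i)$ and $\tau=f(Tx)$. Call $i$ *bad* if $i=l$ or $\kappa|\tau_i-\tau|>\theta$. By (3.1), applied to $\varphi=U^*f$, the proportion of bad indices is at most
$$\frac1m+\frac{\kappa\rho\delta}\theta\le\frac\theta4.$$
Put $\alpha_l=\alpha$, and put $\alpha_i=\alpha_*\tau_i/\rho$ for the other bad indices. By (3.5), all bad indices satisfy $|\alpha_i|\le N(\alpha_i,\tau_i)\le1$.

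For the remaining indices put $\alpha_i=f(x)+h$, where $h$ is determined by $\frac1m\sum\alpha_i=f(x)$. Then $|h|\le2\,\frac{\theta/4}{1-\theta/4}\le\theta$. For these indices (3.4) gives
$$N(\alpha_i,\tau_i)\le N(f(x),\tau)+|h|+\kappa|\tau_i-\tau|\le\|x\|+2\theta=1.$$
The claim now follows from (3.6).

By (3.5), an admissible $\alpha$ exists for every $f\in B_{Y^*}$. Hence $Y\subset Y'$ isometrically. Also, $N(1,f_l(Uc_l))\le1+\kappa\delta$ by (3.2) and (3.4). We may thus apply the claim to $f=f_l/(1+\kappa\delta)$ and $\alpha=1/(1+\kappa\delta)$, and obtain
$$\|y+u_l\|\ge\frac{\|y\|-\delta+1}{1+\kappa\delta}\ge\|y\|+1-\varepsilon.$$

*Step 4: condition (S2).* Let $z\in Y'$, let $S$ be a slice of $B_F$, and let $\eta>0$. Choose $g\in(Y')^*$ with $\|g\|<1$ and $g(z)>\|z\|-\eta$. Fix a bounded projection $\pi$ of $Y'$ onto $Y$. For $f\in B_{Y^*}$ put $g_f=g+(f-g|_Y)\circ\pi$, which is an extension of $f$. The set
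$$W=\{f\in B_{Y^*}:\ g_f(z)>\|z\|-\eta,\ \ N(g_f(u_i),f(Uc_i))<1\text{ for all }i\}$$
is relatively weak\* open and contains $g|_Y$. By Lemma 2.1(iii) there are $f\in W$ and $a\in S$ with $f(Ua)<b+\eta$. Since $\|g_f\|\le1$ by (3.6), we get $\|z-Ua\|>\|z\|-b-2\eta$. Thus (S2) holds for $Y'$.

*Step 5: the remaining conditions.* We must check (S1), the type, and $\|q'\|\le1$. A contractive extension of $q$ is automatically a metric surjection.

For type $\lambda$ we have $X'=Y'$ and $q'U=\lambda\,\mathrm{Id}_F$. Moreover,
$$q'w_{ik}=M^{-k}(1+\lambda)^kc_i,\qquad(\mathrm{Id}+T')w_{ik}=Mw_{i,k+1}.$$
Hence $\|q'\|\le1$ and $\|\mathrm{Id}+T'\|\le M$.

For pair type, let $p$ be the Minkowski functional on $X'$ of the absolutely convex hull of $B_X$ and the $u_i$. Then $\|z\|\le p(z)$ on $X'$. Given $z\in X'$, choose a linear functional $g_0$ on $X'$ with $|g_0|\le p$ and $g_0(z)=p(z)$. Since the old system is of pair type, $g_0|_X$ has an extension $f\in B_{Y^*}$ vanishing on $E$. Together with $\alpha_i=g_0(u_i)$, this defines an extension $g$ of $g_0$, and $\|g\|\le1$ by (3.6). Consequently
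$$\|z+e\|\ge p(z)\ge\|z\|\qquad(z\in X',\ e\in E).$$
So the pair-type inequality holds, and $p$ is the norm of $X'$. It is therefore enough to check $\|q'z\|\le1$ and $\|z+T'z\|\le M$ for $z\in B_X$ and for $z=u_i$. For these vectors both inequalities hold by construction. □

**Proposition 3.4.** *Every system of one of the above types has an extension $(X,Y,q)$ of the same type such that $(X,Y)$ is a Daugavet pair. If the given spaces are separable, $Y$ can be taken separable.*

*Proof.* The completed union of a chain of systems of one type is a system of that type. For (S2), note that Lemma 2.1(ii) need only be checked on a dense set of vectors $y$.

Start with the given system $(X_0,Y_0,q_0)$. Having defined $(X_n,Y_n,q_n)$, well-order the triples $(x,y,\varepsilon)$, where $x$ runs through a dense subset of the open unit ball of $X_n$, $y$ through a dense subset of $Y_n$, and $\varepsilon$ through the positive rationals. In the separable case use countable dense sets. Apply Lemma 3.3 to each triple in turn, taking completed unions at limit stages. This produces $(X_{n+1},Y_{n+1},q_{n+1})$. Let $(X,Y,q)$ be the completed union over $n$.

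Let $S$ be a slice of $B_X$, $y_0\in Y$, and $\varepsilon>0$ rational. At some stage we treated a triple $(x,y,\varepsilon)$ with $x\in S$ and $\|y-y_0\|<\varepsilon$. One of the corresponding $u_i$ lies in $S$, because their mean does. It satisfies $\|y_0+u_i\|\ge\|y_0\|+1-3\varepsilon$. □

We can now prove the main result.

**Theorem 3.5.** *Let $U\colon F\to E$ be a non-zero operator.*

(a) *There are a Daugavet pair $(X,Y)$ and a copy $T\colon X\to Y$ of $U$ with*
$$\|J+T\|=\max\{1,\ 1+\beta(U),\ \|U\|-1\}.$$

(b) *There are a Daugavet space $X$ and a copy $T\colon X\to X$ of $U$ with $T^2=0$ and*
$$\|\mathrm{Id}+T\|=\max\Bigl\{1+\beta(U),\ \sup_{k\ge1}\bigl|k\|U\|-1\bigr|^{1/k}\Bigr\}.$$

*If $F$ and $E$ are separable, these spaces can be taken separable.*

*Proof.* In each case let $M$ be the right-hand side. Then $M\ge1+b$. By Proposition 3.4, the upper estimate follows once we have a system of the appropriate type.

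(a) Put $\gamma=\min\{1,1/\rho\}$, $Y_0=F\oplus_\infty E$ and $X_0=\{(c,-\gamma Uc):c\in F\}$. The first coordinate map $q_0\colon X_0\to F$ is a surjective isometry, and the pair-type inequality is clear. Condition (S1) holds because
$$\|(c,(1-\gamma)Uc)\|\le\max\{1,\rho-1\}\|c\|.$$
For a slice $S$ of $B_F$, Lemma 2.1(ii) gives
$$\sup_{a\in S}\|(c,e-Ua)\|\ge\max\{\|c\|,\|e\|-b\}\ge\|(c,e)\|-b,$$
which is (S2).

In the resulting Daugavet pair we have $\|J+T\|\ge1$ by the pair-type inequality, $\|J+T\|\ge\rho-1$ trivially, and $\|J+T\|\ge1+\beta(U)$ by Proposition 2.2. So equality holds.

(b) Equip $X_0=F\oplus E$ with
$$\|(c,e)\|=\max\Bigl\{\|c\|,\ \sup_{k\ge0}M^{-k}\|e+(k-1/\rho)Uc\|\Bigr\}.$$
Since $|k\rho-1|\le M^k$, we have $\|(c,0)\|=\|c\|$. Also $\|(0,e)\|=\|e\|$, and the norm is equivalent to the product norm. Thus $q_0(c,e)=c$ is a metric surjection with $q_0U=0$.

Replacing $e$ by $e+Uc$ shifts $k$ by one, which proves (S1). Applying Lemma 2.1(ii) to each of the vectors $e+(k-1/\rho)Uc$ proves (S2), as in (a). So we have a system of type $0$.

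In the resulting Daugavet space $T^2=0$, whence
$$\|\mathrm{Id}+T\|^k\ge\|\mathrm{Id}+kT\|\ge|k\rho-1|.$$
Together with Proposition 2.2 this gives equality. □

The value in (a) is the least possible among all copies if $\beta(U)\ge0$. In general, only an isomorphic embedding $T$ can give a smaller value. The value in (b) is the least possible among copies of square zero.

**Corollary 3.6.** *For an operator $U$ the following assertions are equivalent:*

(i) $\beta(U)=\|U\|$.

(ii) *Every copy of $U$ in a Daugavet pair satisfies (1.1).*

(iii) *Every copy of $U$ acting on a Daugavet space satisfies (1.1).*

*Proof.* Only (iii) ⇒ (i) remains to be shown, and we may assume $\rho=\|U\|>0$. Each number $|k\rho-1|^{1/k}$ is smaller than $1+\rho$, and these numbers tend to $1$. So if $\beta(U)<\rho$, the operator of Theorem 3.5(b) violates (1.1). □

Any operator $T\colon X\to Y$ is a copy of the induced map $U\colon X/\ker T\to\overline{T(X)}$. Hence, if a hypothesis on the image of the open unit ball, as a subset of its closed span, guarantees (1.1) in all Daugavet spaces, then it implies $\beta(U)=\|U\|$.

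The hypotheses in [8] refer to the closure of this image. For separable ranges the result can be put in that form as well. If $C\ne\{0\}$ is a closed, bounded, absolutely convex subset of $E$, define
$$\beta(C)=\sup\{\|y\|-r:\ y\in E,\ r\ge0,\ y+rB_E\text{ contains a slice of }C\}.$$

**Corollary 3.7.** *Let $E$ be separable and let $C\subset E$ be as above. Then $\beta(C)=\sup_{c\in C}\|c\|$ if and only if (1.1) holds whenever $X$ is a Daugavet space containing $E$ isometrically and $T\colon X\to X$ satisfies $\overline{T(B_X)}=C$.*

*Proof.* Lemma 2.1 shows that $\beta(T)\ge\beta(C)$ for such $T$, which gives one implication. For the other it suffices, by Corollary 3.6, to find $U\colon F\to E$ with $\overline{U(B_F)}=C$ and $\beta(U)\le\beta(C)$.

Let $(y_n)$ be dense in $E$. The set
$$A_n=\{c\in C:\|y_n-c\|>\|y_n\|-\beta(C)-1/n\}$$
meets every slice of $C$, so $\overline{\mathrm{co}}\,A_n=C$. Fix $c_0\in C$ and $\eta>0$. Start with the trivial partition $\pi_0$ of $[0,1]$ and the constant function $g_0=c_0$. Choose successively finer finite partitions $\pi_n$ into intervals, with mesh tending to $0$, and $\pi_n$-measurable functions $g_n\colon[0,1]\to A_n$. We can arrange that the mean of $g_n$ over each $I\in\pi_{n-1}$ is within $\eta2^{-n}$ of $g_{n-1}|_I$.

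The limit $Vh=\lim_n\int hg_n$ exists for $\pi_k$-measurable $h$, and hence for all $h\in L_1$. We have $V(B_{L_1})\subset C$ and
$$\bigl\|V(\chi_I/|I|)-g_n|_I\bigr\|\le\eta2^{-n}\qquad(I\in\pi_n,\ n\ge0).$$
Let $S$ be a slice of $B_{L_1}$. By martingale convergence there is a sign $\sigma$ such that, for all large $n$, the slice contains $\sigma\chi_I/|I|$ for some $I\in\pi_n$. Given $y\in E$, let $y_n\to\sigma y$ along a subsequence. We obtain $\sup_{h\in S}\|y-Vh\|\ge\|y\|-\beta(C)$.

Now let $c_0$ run through a dense sequence in $C$, and let $\eta$ run through a null sequence. Let $U$ be the operator induced by all the corresponding $V$ on the $\ell_1$-sum $F$ of copies of $L_1$. Then $\overline{U(B_F)}=C$. Every slice of $B_F$ contains a slice of the unit ball of one summand, so $\beta(U)\le\beta(C)$. □

## 4. Unconditional series

We first apply the construction to projections.

**Proposition 4.1.** *A Banach space $E$ is isometric to the range of a projection $P$ on a Daugavet space $X$ with $\|\mathrm{Id}-2P\|=1$ if and only if $\beta(\mathrm{Id}_E)\le0$. If $E$ is separable, $X$ can be taken separable.*

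*Proof.* Such a projection has norm $1$, so $-2P$ is a copy of $-2\,\mathrm{Id}_E$. Proposition 2.2 gives $1\ge1+2\beta(\mathrm{Id}_E)$.

Conversely, take $U=-2\,\mathrm{Id}_E$ and $M=1$. Then $(E,E,\mathrm{Id})$ is a system of type $-2$. In the extension provided by Proposition 3.4, $P=q$ is a projection onto $E$ with $\|\mathrm{Id}-2P\|\le1$. Equality holds since $(\mathrm{Id}-2P)^2=\mathrm{Id}$. □

Lõo and Perreau [12] showed that the binary tree space, which has an unconditional basis, is not SCD. We need an example with a stronger isometric property. The use of weakly null perturbations below follows their argument.

**Lemma 4.2.** *There is a Banach space $E$ with an unconditional basis such that $\beta(\mathrm{Id}_E)\le0$.*

*Proof.* Consider Rado's graph on $\mathbb N$ [13]. It has the property that for all finite sets $A\subset B\subset\mathbb N$ there is a vertex outside $B$ whose neighbours in $B$ are exactly the elements of $A$. A *clique* is a finite, possibly empty, set of pairwise adjacent vertices.

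Let $E$ be the completion of $c_{00}$ under the Minkowski functional of the absolutely convex hull of $\{\chi_G:G\text{ a clique}\}$. This is a norm, since it dominates the supremum norm. Subsets of cliques are cliques, so all coordinate projections are contractive. Thus the unit vectors $e_n$ form an unconditional basis.

We check Lemma 2.1(ii) with $b=0$. We may assume that $y$ is finitely supported. A slice $S$ of $B_E$ contains $\sigma\chi_A$ for some clique $A$ and some sign $\sigma$. Put $B=A\cup\operatorname{supp}y$.

Choose distinct vertices $n_1,n_2,\dots$ outside $B$ such that the neighbours of $n_k$ in $B\cup\{n_1,\dots,n_{k-1}\}$ are exactly the elements of $A\cup\{n_1,\dots,n_{k-1}\}$. All finite sums of distinct $e_{n_k}$ lie in $B_E$, so $e_{n_k}\to0$ weakly. Hence $x=\sigma(\chi_A+e_n)\in S$ for some $n=n_k$.

Define $Q$ by $Qe_i=e_i$ for $i\in B$, $Qe_n=-\chi_A$, and $Qe_i=0$ otherwise. Let $G$ be a clique. If $n\notin G$, then $Q\chi_G=\chi_{G\cap B}$. If $n\in G$, then $G\cap B\subset A$, and so $Q\chi_G=-\chi_{A\setminus G}$. Thus $\|Q\|\le1$. Since $Qy=y$ and $Qx=0$, we get $\|y-x\|\ge\|y\|$. □

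**Theorem 4.3.** *There are a separable Daugavet space $X$ and a pointwise unconditionally convergent series $T=\sum_nT_n$ of rank-$1$ operators on $X$ such that*
$$\|T\|=2,\qquad\|\mathrm{Id}+T\|=1.$$

*Proof.* Apply Proposition 4.1 to the space of Lemma 4.2. Put $T=-2P$ and $T_nx=-2e_n^*(Px)e_n$. □

The finite-rank operators on $X$ satisfy (1.1), so this answers the question following Lemma 2.6 of [8] in the negative. That lemma and the triangle inequality give $\|J+T\|\ge\max\{1,\|T\|-1\}$ for such sums. This bound is sharp for every value of $\|T\|$. Indeed, $\|\mathrm{Id}-tP\|\le1$ for $0\le t\le2$ by convexity, and therefore $\|\mathrm{Id}-tP\|\le t-1$ for $t\ge2$.

## 5. The largest operator ideal

Unlike weak compactness, the condition $\beta(U)=\|U\|$ depends on the norms. We now describe its isomorphic counterpart.

Let $U\colon F\to E$, and let $K\subset F$ be bounded and convex. Call a sequence of slices $S_n$ of $K$ *$U$-determining* if
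$$U(K)\subset\overline{\mathrm{co}}\{Ux_n:n\in\mathbb N\}\qquad\text{whenever }x_n\in S_n.$$
Let $\mathcal D$ be the class of operators $U$ for which every non-empty separable bounded convex subset of the domain has a $U$-determining sequence.

The class $\mathcal D$ contains every operator that maps separable bounded convex sets onto SCD sets. By [1, Sect. 2], separable bounded convex sets are SCD if their closures are Radon–Nikodým sets, or if they contain no $\ell_1$-sequences. So $\mathcal D$ contains the weakly compact operators, the strong Radon–Nikodým operators and the operators not fixing $\ell_1$.

The next proof adapts the three-space argument of [1]; compare also [7].

**Lemma 5.1.** *$\mathcal D$ is an operator ideal.*

*Proof.* Finite-rank operators belong to $\mathcal D$. Stability under composition on the left is clear. For composition with $A$ on the right, pull back slices from $A(K)$ to $K$.

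Let $U_1,U_2\colon F\to E$ belong to $\mathcal D$, and let $K\subset F$ be separable, bounded and convex. Fix $z\in K$ and $\varepsilon>0$. By separability, it suffices to find countably many slices of $K$ such that every convex set $D\subset K$ meeting all of them contains some $x$ with $\|U_i(x-z)\|<\varepsilon$ for $i=1,2$.

Put $K'=\{x\in K:\|U_2(x-z)\|<\varepsilon\}$. Choose open half-spaces $H_n$ such that $(K'\cap H_n)_n$ is $U_1$-determining for $K'$. Then choose open half-spaces $H_{nk}$ such that $(K\cap H_n\cap H_{nk})_k$ is $U_2$-determining for $K\cap H_n$. By Bourgain's lemma, each set $K\cap H_n\cap H_{nk}$ contains a convex combination of slices of $K$.

Suppose $D$ meets all the slices occurring in these combinations. Then $U_2(D\cap H_n)$ is dense in $U_2(K\cap H_n)$, so $D$ meets $K'\cap H_n$ for every $n$. Hence $U_1(D\cap K')$ is dense in $U_1(K')$, which contains $U_1z$. □

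**Theorem 5.2.** *For $U\colon F\to E$ the following assertions are equivalent:*

(i) $U\in\mathcal D$.

(ii) *$\beta(BUA)=\|BUA\|$ for all operators $A$ into $F$ and $B$ defined on $E$.*

(iii) *$\|\mathrm{Id}+BUA\|=1+\|BUA\|$ for every Daugavet space $X$ and all $A\colon X\to F$, $B\colon E\to X$.*

*Proof.* (i) ⇒ (ii): By Lemma 5.1 it is enough to show that $\beta(U)=\|U\|$. Assume $\beta(U)<b<\|Ux_0\|$ for some $x_0\in B_F$. For each $y\in E$ the set
$$A_y=\{x\in B_F:\|y-Ux\|>\|y\|-b\}$$
meets every slice, so $\overline{\mathrm{co}}\,A_y=B_F$.

We can therefore choose increasing separable subspaces $F_n\ni x_0$ and increasing countable dense sets $\Gamma_n\subset U(F_n)$ such that
$$B_{F_n}\subset\overline{\mathrm{co}}(A_y\cap F_{n+1})\qquad(y\in\Gamma_n).$$
Put $F_\infty=\overline{\bigcup F_n}$ and $E_\infty=\overline{U(F_\infty)}$. For $y$ in the dense subset $\bigcup\Gamma_n$ of $E_\infty$, the set $A_y$ meets every slice of $B_{F_\infty}$. So $\beta(U\colon F_\infty\to E_\infty)\le b$ by Lemma 2.1. But $B_{F_\infty}$ has a $U$-determining sequence, and Proposition 2.3 shows that this number is at least $\|Ux_0\|$. This is a contradiction.

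(ii) ⇔ (iii): This follows from Corollary 3.6, since a copy of $BUA$ factors through $U$.

(ii) ⇒ (i): Suppose a separable bounded convex set $K$ has no $U$-determining sequence. Let $G$ be the closed span of $K$, and put $K_1=(B_F\cap G)-K$. Renorm $G$ so that $B_G=\overline{K+K_1}$, and let $A\colon G\to F$ be the inclusion.

An argument from [6] shows that $B_G$ has no $U$-determining sequence either. Indeed, the $n$-th slice of such a sequence would contain $S_n+S_n'$, for some slices $S_n$ of $K$ and $S_n'$ of $K_1$. For $x_n\in S_n$, $x_n'\in S_n'$ and $\varphi\in U^*(E^*)$ we would get
$$\sup_K\varphi+\sup_{K_1}\varphi=\sup_n\varphi(x_n+x_n')\le\sup_n\varphi(x_n)+\sup_{K_1}\varphi.$$
By the Hahn–Banach theorem, $(S_n)$ would then be $U$-determining for $K$.

Let $\Omega$ be the dual unit ball of $\overline{U(G)}$, which is compact and metrizable in the weak\* topology. For $z\in B_G$, a slice $S$ of $B_G$ and $a,b\in\mathbb R$, consider the closed sets
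$$\Omega(z,a)=\{t\in\Omega:t(Uz)\ge a\},\qquad Z(S,b)=\{t\in\Omega:t(Ux)\ge b\ \ \forall x\in S\}.$$
There are $z$ and $a>b$ such that $\Omega(z,a)$ cannot be covered by countably many sets $Z(S,b)$. Otherwise, collect the slices used in such coverings, for all $z$ in a countable dense set and all rationals $a>b$. By the Hahn–Banach theorem they would form a $U$-determining sequence.

Fix such $z$, $a$, $b$. Remove from $\Omega(z,a)$ all relatively open subsets that admit such a countable covering. By the Lindelöf property, the remainder $L$ is a non-empty compact set, and every $Z(S,b)\cap L$ is nowhere dense in $L$.

As in [8], let $m_0(L)$ be the quotient of $\ell_\infty(L)$ by the functions vanishing outside a meagre set. Its norm is
$$\|[h]\|=\inf\{r\ge0:\{|h|>r\}\text{ is meagre}\}.$$
Extend each $t\in L$ to some $\tilde t\in B_{E^*}$, and define $B\colon E\to m_0(L)$ by $Be=[t\mapsto\tilde t(e)]$. Then $\|BUA\|\ge\|BUz\|\ge a$. We finish by showing that $\beta(BUA)\le b$, which contradicts (ii).

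Let $[h]\in m_0(L)$, let $S$ be a slice of $B_G$, and let $\varepsilon>0$. Replacing $(h,S)$ by $(-h,-S)$ if necessary, we may assume that $H=\{h>\|[h]\|-\varepsilon\}$ is non-meagre. The dense open set $L\setminus Z(S,b)$ is covered by countably many of the open sets $\{t\in L:t(Ux)<b\}$, $x\in S$. One of them meets $H$ in a non-meagre set. For the corresponding $x\in S$ we have
$$\|[h]-BUx\|\ge\|[h]\|-b-\varepsilon.$$
Now apply Lemma 2.1. □

**Corollary 5.3.** (a) *$\mathcal D$ is the largest operator ideal whose members satisfy (1.1) on every Daugavet space. They satisfy it in every Daugavet pair as well.*

(b) *All operators on Daugavet spaces that factor through a Banach space $E$ satisfy (1.1) if and only if every separable subspace of $E$ is SCD.*

*Proof.* Part (a) follows from Lemma 5.1, Theorem 5.2 and Proposition 2.2. Part (b) is the case $U=\mathrm{Id}_E$ of Theorem 5.2. □

## References

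[1] A. Avilés, V. Kadets, M. Martín, J. Merí, V. Shepelska. Slicely countably determined Banach spaces. *Trans. Amer. Math. Soc.* 362 (2010), 4871–4900.

[2] D. Bilik, V. Kadets, R. Shvidkoy, G. Sirotkin, D. Werner. Narrow operators on vector-valued sup-normed spaces. *Illinois J. Math.* 46 (2002), 421–441.

[3] T. Bosenko, V. Kadets. Daugavet centers. arXiv:0910.4503.

[4] S. Hamad. Tensor products and the isomorphic theory of Daugavet spaces. arXiv:2611.02060.

[5] V. Kadets, N. Kalton, D. Werner. Unconditionally convergent series of operators and narrow operators on $L_1$. arXiv:math/0311324.

[6] V. Kadets, A. Pérez, D. Werner. Operations with slicely countably determined sets. arXiv:1708.05218.

[7] V. Kadets, V. Shepelska. Sums of SCD sets and their applications to SCD operators and narrow operators. *Cent. Eur. J. Math.* 8 (2010), 129–134.

[8] V. Kadets, R. Shvidkoy, G. Sirotkin, D. Werner. Banach spaces with the Daugavet property. *Trans. Amer. Math. Soc.* 352 (2000), 855–873.

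[9] V. Kadets, R. Shvidkoy, D. Werner. Narrow operators and rich subspaces of Banach spaces with the Daugavet property. *Studia Math.* 147 (2001), 269–298.

[10] V. Kadets, D. Werner. A Banach space with the Schur and the Daugavet property. *Proc. Amer. Math. Soc.* 132 (2004), 1765–1773.

[11] J. Langemets, M. Lõo, M. Martín, A. Rueda Zoca. Slicely countably determined points in Banach spaces. arXiv:2311.03064.

[12] M. Lõo, Y. Perreau. A Banach space with an unconditional basis which is not slicely countably determined. arXiv:2603.12947.

[13] R. Rado. Universal graphs and universal functions. *Acta Arith.* 9 (1964), 331–340.

[14] R. Shvidkoy. Geometric aspects of the Daugavet property. *J. Funct. Anal.* 176 (2000), 198–212.
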